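# The oracle complexity of hierarchical monotone inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of solving a monotone Lipschitz variational inequality over the solution set of another one. For upper-level gap $\varepsilon$ and lower-level gap $\delta$, the number of operator evaluations needed is
$$\Theta\Big(\frac1\varepsilon+\frac1{\delta\max\{\varepsilon,\delta\}}\Big).$$
So the known penalty methods are optimal when $\delta\le\varepsilon$. For $\varepsilon\ll\delta$ we improve on them with a switching version of Tseng's scheme, which attains the rates $1/N$ and $1/\sqrt N$ simultaneously. We also find the complexity under Hölder error bounds, and show that Halpern's acceleration cannot be extended to common fixed points of two maps. All lower bounds hold for arbitrary randomized algorithms.

## 1. Introduction

Following Attouch, Czarnecki and Peypouquet [2], Boţ and Csetnek [6] studied penalty schemes for
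$$0\in Ax+Fx+N_C(x), \tag{1}$$
where $A$ is maximally monotone, $F$ is monotone and Lipschitz, and $C$ is the zero set of another monotone operator. Under a summability condition on the Fitzpatrick function they proved weak ergodic convergence, and strong convergence when $A$ is strongly monotone. This paper determines how fast such problems can be solved by any method.

### 1.1 The model

Let $\mathcal H$ be a separable infinite-dimensional real Hilbert space with closed unit ball $\mathbb B$. Let $X$ be closed and convex, with $0\in X\subseteq\mathbb B$. Call $T:\mathcal H\to\mathcal H$ *admissible* if it is monotone and 1-Lipschitz and $\|T0\|\le1$. For admissible $F$ and $G$, the basic form of (1) is
$$0\in Fx+N_C(x),\qquad C=\operatorname{zer}(G+N_X). \tag{2}$$
The set $C$ is nonempty, closed and convex, and (2) has a solution. The standard accuracy measures [10, 18] are
$$\operatorname{Opt}(x)=\sup_{y\in C}\langle Fy,x-y\rangle,\qquad \operatorname{Feas}(x)=\sup_{y\in X}\langle Gy,x-y\rangle .$$
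Outside $C$, Opt can be negative. General radii and constants reduce to this normalization by scaling.

An algorithm knows $X$. A *query* at any $x\in\mathcal H$ returns $(Fx,Gx)$. The *complexity* of a target is the least $N$ such that, for every $X$, some randomized algorithm with at most $N$ queries outputs a point of $X$ meeting the target with probability at least $1/2$ on every instance. No linear-span assumption is made.

### 1.2 Best previous results

Lampariello, Priori and Sagratella [11] obtained complexity $O(\varepsilon^{-4})$ for accuracy $\varepsilon$ at both levels. Samadi and Yousefian [18] improved this to
$$\operatorname{Opt}\le O(N^{-(1-b)}),\qquad \operatorname{Feas}=O(N^{-b}),\qquad 0<b<1, \tag{3}$$
which corresponds to $O(1/(\varepsilon\delta))$ queries. The same trade-off appears in [1] and, for composite problems in Hilbert space, in [10]. It also appears in the recent accelerated method of Boţ, Chenchene and Hulett [5]. That paper treats a convex upper-level objective and obtains last-iterate rates under a Fitzpatrick-type condition.

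To my knowledge, the only lower bound available was $\Omega(1/\varepsilon+1/\delta)$, inherited from single-level problems [15]. When both operators are gradients, the hierarchy costs only a logarithmic factor for the analogous function-value criteria [20]. For monotone operators, the complexity at $\varepsilon=\delta$ was known only to lie between $\varepsilon^{-1}$ and $\varepsilon^{-2}$.

### 1.3 New results

Throughout, $0<\varepsilon,\delta\le1/20$.

**Theorem 1.** *The complexity of achieving $\operatorname{Opt}(x)\le\varepsilon$ and $\operatorname{Feas}(x)\le\delta$ is*
$$\Theta\Big(\frac1{\varepsilon\delta}\Big)\quad\text{if }\delta\le\varepsilon,\qquad\qquad \Theta\Big(\frac1\varepsilon+\frac1{\delta^2}\Big)\quad\text{if }\varepsilon\le\delta .$$
*The lower bound $\Omega(1/(\delta\max\{\varepsilon,\delta\}))$ holds even when $F$ is a known constant vector.*

Equivalently, for $a,b>0$, the worst-case rates $\operatorname{Opt}\le O(N^{-a})$ and $\operatorname{Feas}=O(N^{-b})$ are simultaneously attainable if and only if
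$$a+b\le1,\qquad\text{or}\qquad a\le1\ \text{ and }\ b\le\tfrac12 .$$
Thus (3) is optimal for $b>1/2$. Every pair in (3) with $b\le1/2$ is dominated by the new pair $(a,b)=(1,1/2)$.

Next we consider the geometric assumptions under which penalty schemes are usually analysed. Put $\operatorname{res}(x)=\operatorname{dist}(0,Gx+N_X(x))$.

**Theorem 2.** *Let $\rho\ge2$ and $0<\kappa\le1/24$. Restrict to instances satisfying*
$$\operatorname{res}(x)\ge\kappa\operatorname{dist}(x,C)^{\rho-1}\qquad(x\in X). \tag{4}$$

*(a) The complexity of achieving $\operatorname{dist}(x,C)\le\varepsilon$ and $|\operatorname{Opt}(x)|\le\varepsilon$ is $\Theta_\rho(\kappa^{-1}\varepsilon^{-\rho})$.*

*(b) Suppose also that $F$ is $\mu$-strongly monotone, with $0<\mu\le1$, and let $x^*$ solve (2). The complexity of achieving $\|x-x^*\|\le\varepsilon$ is $\Theta_{\rho,\mu}(\kappa^{-1}\varepsilon^{-2(\rho-1)})$.*

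*The lower bounds hold for firmly nonexpansive $G$ satisfying the Fitzpatrick condition of [6].*

The new content here is the lower bounds. The upper bounds come from Tikhonov arguments; see [3, 5] for related rates. For $\rho=2$, part (a) shows that the nearly $1/N$ rates known for gradients [4] are impossible for cocoercive operators. Part (b) shows that projecting onto $C$ costs order $\varepsilon^{-2}$ queries, even though some point of $C$ can be found at a linear rate.

Theorem 1 extends to the stronger Stampacchia gaps
$$\operatorname{Opt}^+(x)=\sup_{y\in C}\langle Fx,x-y\rangle,\qquad \operatorname{Feas}^+(x)=\sup_{y\in X}\langle Gx,x-y\rangle .$$

**Theorem 3.** *Theorem 1 holds for $\operatorname{Opt}^+$ and $\operatorname{Feas}^+$, with an additional factor $O(\log^2(1/\varepsilon))$ in the upper bound when $\varepsilon<\delta$.*

Finally, for one nonexpansive map the optimal fixed-point residual after $N$ queries is $\Theta(1/N)$ [12, 16]. For two maps the answer is different.

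**Theorem 4.** *For two firmly nonexpansive maps $T_1,T_2$ with a common fixed point in $\mathbb B$, the best worst-case bound on $\max_i\|x-T_ix\|$ after $N$ queries lies between $1/(4\sqrt{N+2})$ and $1/\sqrt N$. The lower bound holds even if $T_2$ is the projection onto a known halfspace.*

All upper bounds are deterministic and valid in every dimension. The lower bounds are worst-case statements for a given budget $N$. For deterministic algorithms they already hold in dimension $O(N)$.

## 2. Standard tools

Since $\|Fx\|,\|Gx\|\le2$ on $X$ and $\operatorname{diam}X\le2$, we have on $X$
$$-2\operatorname{dist}(\cdot,C)\le\operatorname{Opt}\le\operatorname{Opt}^+,\qquad \operatorname{Feas}\le\operatorname{Feas}^+\le2\operatorname{res}. \tag{5}$$
Moreover, Feas is convex and 2-Lipschitz, and $\operatorname{Opt}^+$ and $\operatorname{Feas}^+$ are 4-Lipschitz on $X$. We write $J_A=(I+A)^{-1}$, and $P_X$ for the projection onto $X$.

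**Lemma 5** (Tseng's step [19]). *Let $X$ be any nonempty closed convex set and let $T$ be $\frac12$-Lipschitz. For $z,p\in\mathcal H$ put $g=z-p-Tz+Tp$ and $z^+=P_X(z-g)$. Then for all $y\in X$,*
$$\|z^+-y\|^2\le\|z-y\|^2-2\langle g,p-y\rangle-\tfrac34\|z-p\|^2 .$$

*Proof.* The projection is nonexpansive, and
$$\|z-g-y\|^2=\|z-y\|^2-2\langle g,p-y\rangle+\|Tp-Tz\|^2-\|z-p\|^2.\qquad\blacksquare$$

**Lemma 6.** *Let $M$ be $\mu$-strongly monotone and $L$-Lipschitz, and let $w$ be the zero of $M+N_X$, where $X$ is any nonempty closed convex set. Then $O(L/\mu)$ evaluations of $M$ suffice to halve the distance to $w$, with output in $X$.*

*Proof.* Use Lemma 5 with $T=M/(2L)$, $p=P_X(z-Tz)$ and $y=w$. Then $2Lg\in(M+N_X)p$, so
$$\|z^+-w\|^2\le\|z-w\|^2-\tfrac\mu L\|p-w\|^2-\tfrac34\|z-p\|^2\le\big(1-\tfrac{3\mu}{8L}\big)\|z-w\|^2.\qquad\blacksquare$$

We also use the following theorem on anchored extragradient methods [8]. *If $M$ is monotone and $L$-Lipschitz, and $M+N_X$ has a zero within distance $R$ of the starting point, then $N$ evaluations produce $x\in X$ with $\operatorname{dist}(0,Mx+N_X(x))=O(LR/N)$.*

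**Lemma 7.** *For $0<\sigma\le1$, $O(1/(\sigma\varepsilon))$ queries produce $x\in X$ with $\operatorname{Opt}^+(x)\le\varepsilon$ and $\operatorname{res}(x)\le3\sigma$.*

*Proof.* Apply the cited theorem to $G+\sigma F$. It gives $x\in X$ and $b\in(G+N_X)x$ with $\|b+\sigma Fx\|\le\sigma\varepsilon/2$. Hence $\|b\|\le3\sigma$. For $y\in C$, monotonicity gives $\langle b,x-y\rangle\ge0$, so $\sigma\langle Fx,x-y\rangle\le\sigma\varepsilon$. ∎

## 3. A switching Tseng scheme

This section treats (1) in full generality. Let $A,B$ be maximally monotone. Let $F,G$ be monotone with Lipschitz constants $L_F,L_G>0$, and put $C=\operatorname{zer}(B+G)$. Let $X$ be a closed convex set that contains $z_1$ and lies within distance $R>0$ of it. Assume
$$Y:=C\cap X\cap\operatorname{dom}A\neq\emptyset .$$
The setting of [6] is $B=0$, with $X$ a sufficiently large ball. No error bound or Fitzpatrick condition is assumed.

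The scheme combines Tseng's step with Polyak's switching idea [17] and a step-length search reminiscent of [13]. Each step either has the full upper-level step size or moves a definite distance.

Let $J_{0A}$ denote the projection onto $\overline{\operatorname{dom}A}$. The map $(\sigma,x)\mapsto J_{\sigma A}x$ is continuous on $[0,\infty)\times\mathcal H$ [7, Ch. II]. Fix $N$ and put
$$\lambda=\frac1{2L_G},\qquad\bar\sigma=\frac1{2L_F},\qquad r=\frac{2R}{\sqrt N}.$$

**Algorithm.** For $k=1,\dots,N$:

1. Compute $q_k=J_{\lambda B}(z_k-\lambda Gz_k)$.
2. If $\|q_k-z_k\|\ge r$, set $\sigma_k=0$, $p_k=q_k$ and $T_k=\lambda G$.
3. Otherwise let $p(\sigma)=J_{\sigma A}(z_k-\sigma Fz_k)$ and $h(\sigma)=\|p(\sigma)-z_k\|$. Apply the first of these rules that is applicable:
   - If $h(0)\ge r$, take $\sigma_k=0$.
   - If $h(\bar\sigma)\le2r$, take $\sigma_k=\bar\sigma$.
   - Take $\sigma_k\in(0,\bar\sigma)$ with $r\le h(\sigma_k)\le2r$.

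   Then set $p_k=p(\sigma_k)$ and $T_k=\sigma_kF$.
4. Set $z_{k+1}=P_X(p_k+T_kz_k-T_kp_k)$.

Output $\bar p=\sum_k\sigma_kp_k/\sum_k\sigma_k$.

By continuity, bisection finds the parameter in the third rule in finitely many steps, using no further values of $F$ or $G$. So each iteration makes two queries.

**Theorem 8.** *The output is well defined, and*
$$\langle w,\bar p-y\rangle\le\frac{L_FR^2}{N}\qquad\text{for all }y\in Y,\ w\in(A+F)y. \tag{6}$$
*For every $k$ with $\sigma_k>0$,*
$$\|p_k-q_k\|\le\frac{6R}{\sqrt N},\qquad \operatorname{dist}(0,(B+G)q_k)\le\frac{6L_GR}{\sqrt N}. \tag{7}$$

*Proof.* Fix $y$ and $w$ as in (6), and put $g_k=z_k-p_k-T_kz_k+T_kp_k$. There are three cases:

- In step 2, $g_k\in\lambda(B+G)p_k$, while $0\in(B+G)y$.
- In step 3 with $\sigma_k=0$, $g_k$ is normal to $\overline{\operatorname{dom}A}$ at $p_k$.
- In step 3 with $\sigma_k>0$, $g_k\in\sigma_k(A+F)p_k$.

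In each case $\langle g_k,p_k-y\rangle\ge\sigma_k\langle w,p_k-y\rangle$.

Let $\ell$ be the number of iterations with $\|p_k-z_k\|\ge r$, and let $S=\sum_k\sigma_k$. Every other iteration has $\sigma_k=\bar\sigma$, so $S\ge(N-\ell)\bar\sigma$. Summing Lemma 5 gives
$$2\sum_k\sigma_k\langle w,p_k-y\rangle\le R^2-\tfrac34\ell r^2=R^2\Big(1-\frac{3\ell}N\Big).$$
If $S=0$, then $\ell=N$ and this reads $0\le-2R^2$. Hence $S>0$. The right side is at most $R^2(N-\ell)/N\le R^2S/(N\bar\sigma)$. Dividing by $2S$ proves (6).

If $\sigma_k>0$, then $\|q_k-z_k\|<r$ and $\|p_k-z_k\|\le2r$. The vector $(z_k-q_k)/\lambda-Gz_k+Gq_k$ belongs to $(B+G)q_k$ and has norm at most $3L_Gr$. This proves (7). ∎

For problem (2), take $A=B=N_X$, $z_1=0$ and $R=L_F=L_G=1$. By (5) and (7), $\operatorname{Feas}(p_k)\le24/\sqrt N$ whenever $\sigma_k>0$. By (6) and convexity,
$$\operatorname{Opt}(\bar p)\le\frac1N,\qquad \operatorname{Feas}(\bar p)\le\frac{24}{\sqrt N}. \tag{8}$$

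## 4. The hard operator

All the lower bounds come from one cocoercive operator whose zero set is a polyhedron with $n$ facets. Its value records the largest constraint violation, but a query reveals only one new facet.

Fix $n\ge1$, $0<\alpha\le1$ and $\theta>0$. Write points of $\mathbb R^{1+n}$ as $z=(t,x_1,\dots,x_n)$, with standard basis $e_0,\dots,e_n$. Define
$$s_i=\alpha t-x_i-2i\theta,\qquad m_0=0,\qquad m_i=\max\{m_{i-1},s_i\},\qquad \Lambda_i=m_i-m_{i-1}.$$
Put $m=m_n=\sum_i\Lambda_i$ and
$$K(z)=(\alpha m,-\Lambda_1,\dots,-\Lambda_n).$$
Then $Kz=0$ exactly when all $s_i\le0$. In particular, $K$ vanishes at $(\tau,\alpha\tau\mathbf 1)$ for every $\tau$, including $\tau=0$.

The small offsets are Nemirovski's device for nonsmooth maxima [14]. The parameter $\theta$ will always be chosen last, and sufficiently small. Below, $\Delta$ denotes the difference of a quantity at two points.

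**Lemma 9.** *We have*
$$\langle\Delta K,\Delta z\rangle\ge\tfrac12(\Delta m)^2+\tfrac12\sum_i(\Delta\Lambda_i)^2\ge\tfrac12\|\Delta K\|^2 .$$
*In particular, $K$ is monotone and 2-Lipschitz.*

*Proof.* The numbers $\Lambda_i$ and $m_i-s_i$ are nonnegative and their product is zero. Hence $\Delta\Lambda_i\,\Delta(m_i-s_i)\le0$, and so
$$\Delta\Lambda_i\,\Delta s_i\ge\Delta\Lambda_i\,\Delta m_i=\tfrac12\big[(\Delta m_i)^2-(\Delta m_{i-1})^2+(\Delta\Lambda_i)^2\big].$$
Sum over $i$, and note that $\sum_i\Delta\Lambda_i\,\Delta s_i=\langle\Delta K,\Delta z\rangle$. ∎

On $\mathbb R^{1+d}$, with coordinates $z_0,\dots,z_d$, let $\pi_k$ set all coordinates of index greater than $k$ to zero. Call a continuous map $M$ on this space a *$\theta$-chain* if, for $1\le k\le d$,
$$|z_j|\le\theta\ \text{ for all }j\ge k\quad\Longrightarrow\quad M(z)=\pi_kM(\pi_kz).$$
This is a version of the robust zero-chains of [9].

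The map $K$ is a $\theta$-chain. Indeed, the hypothesis gives $s_j\le s_k$ for $j>k$, both at $z$ and at $\pi_kz$. At both points, therefore, $m=m_k$ and $\Lambda_j=0$ for $j>k$.

**Lemma 10.** *Let $M$ be a $\theta$-chain on $\mathbb R^{1+d}$, let $v_0\in\mathcal H$ be a unit vector, and let $1\le k\le d$. For every randomized algorithm making fewer than $k$ queries, there is a linear isometry $U:\mathbb R^{1+d}\to\mathcal H$ with $Ue_0=v_0$ and the following property. When the algorithm is run on $UMU^*$, with probability at least $3/4$ its output $\xi$ satisfies*
$$|(U^*\xi)_j|\le\theta\qquad\text{for all }j\ge k.$$

*Proof.* We may assume that the algorithm makes exactly $k-1$ queries $\xi_1,\dots,\xi_{k-1}$. For $i\ge k$, let $\xi_i$ denote its output. Fix an orthonormal sequence $(f_l)$ orthogonal to $v_0$. We choose nonrandom vectors $v_1,\dots,v_d$ from it inductively, and write $U_iz=\sum_{j\le i}z_jv_j$.

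Suppose $v_0,\dots,v_{j-1}$ have been chosen. Simulate the algorithm, answering its $i$-th query by $U_iM(U_i^*\xi_i)$ for $i<\min\{j,k\}$. This defines random vectors $\xi_1,\dots,\xi_j$. For every realization, $\langle\xi_i,f_l\rangle\to0$ as $l\to\infty$. By dominated convergence, we can choose an unused $f_l$ as $v_j$ so that
$$\Pr\Big(\max_{i\le j}|\langle\xi_i,v_j\rangle|>\theta\Big)\le\frac1{4d}.$$

Put $U=U_d$, so that $U_i=U\pi_i$. With probability at least $3/4$, we have $|\langle\xi_i,v_j\rangle|\le\theta$ for all $1\le i\le j\le d$. On this event, the chain property gives $UMU^*\xi_i=U_iM(U_i^*\xi_i)$. By induction on $i$, the true run then coincides with the simulated run. ∎

For a deterministic algorithm, choose $v_j$ orthogonal to $v_0,\dots,v_{j-1},\xi_1,\dots,\xi_j$ instead. Dimension $2d+1$ then suffices.

Passing from $M$ to $UMU^*$ preserves monotonicity, cocoercivity and Lipschitz bounds. In each application below, the other operator of the instance depends only on $v_0$, so it can be regarded as part of the algorithm. We take $X=\mathbb B$ and show that the algorithm fails on the event of Lemma 10.

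## 5. Proof of Theorem 1

**Upper bounds.** Lemma 7 with $\sigma=\delta/6$, together with (5), gives $O(1/(\varepsilon\delta))$. The estimate (8) gives $O(1/\varepsilon+1/\delta^2)$.

**The main lower bound.** Put
$$\gamma=\max\{\varepsilon,\delta\},\qquad \alpha^2=\frac\delta\gamma,\qquad n=\Big\lfloor\frac1{200\gamma\delta}\Big\rfloor\ge2 .$$
We add a last coordinate $u$, which makes the last constraint visible to the gap Feas. With $\tilde u=(u-\theta)_+$, define
$$\widetilde K(t,x,u)=\big(K(\zeta),\ \alpha^2\tilde u\big),\qquad \zeta=(t+\tilde u,\ x-\alpha\tilde u\,e_n).$$

This operator is monotone. To see this, evaluate $m$ and $\Lambda_n$ at $\zeta$, and use Lemma 9 and $\Delta\tilde u\,\Delta u\ge(\Delta\tilde u)^2$:
$$\begin{aligned}\langle\Delta\widetilde K,\Delta(t,x,u)\rangle&=\langle\Delta K,\Delta\zeta\rangle-\alpha\,\Delta\tilde u\,(\Delta m+\Delta\Lambda_n)+\alpha^2\Delta\tilde u\,\Delta u\\ &\ge\tfrac12(\Delta m-\alpha\Delta\tilde u)^2+\tfrac12(\Delta\Lambda_n-\alpha\Delta\tilde u)^2 .\end{aligned}$$
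The map $(t,x,u)\mapsto\zeta$ is $\sqrt3$-Lipschitz, so $\widetilde K$ is $\sqrt{13}$-Lipschitz. For $|u|\le\theta$ we have $\widetilde K=(K(t,x),0)$. Hence $\widetilde K$ is a $\theta$-chain and vanishes at $0$.

Given an algorithm with fewer than $n$ queries, apply Lemma 10 to $\widetilde K/4$, with $d=n+1$ and $k=n$. The operators
$$G=\tfrac14U\widetilde KU^*,\qquad F\equiv-v_0$$
are admissible. Write $U^*\xi=(t,x,u)$, so that $|x_n|,|u|\le\theta$.

The point $(10\gamma,10\gamma\alpha\mathbf 1,0)$ is a zero of $\widetilde K$. Its squared norm is $100\gamma^2+100n\gamma\delta\le3/4$, so its image under $U$ lies in $C$. Therefore
$$\operatorname{Opt}(\xi)\ge10\gamma-t. \tag{9}$$

Next let $y=(-\tfrac12,\,-2n\theta e_n,\,\tfrac12+\theta)$, which has norm at most 1 for small $\theta$. At the corresponding $\zeta$ we have $s_i<0$ for $i<n$, and $s_n=\alpha/2$. Thus $\widetilde Ky=\tfrac12(\alpha^2,-\alpha e_n,\alpha^2)$. Testing Feas with $Uy$ gives
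$$\operatorname{Feas}(\xi)\ge\tfrac18\big[\alpha^2(t+u-\theta)-\alpha(x_n+2n\theta)\big]\ge\tfrac18\big[\alpha^2t-(2n+3)\theta\big]. \tag{10}$$

If $\operatorname{Opt}(\xi)\le\varepsilon$, then $t\ge9\gamma$ by (9). Then (10) gives $\operatorname{Feas}(\xi)\ge(9\delta-(2n+3)\theta)/8>\delta$ for small $\theta$. So at least $n$ queries are necessary.

**The lower bound $\Omega(1/\varepsilon)$.** This is the single-level bound. We include a proof in order to cover randomized algorithms.

Take $n=\lfloor1/(10\varepsilon)\rfloor$, $\alpha=1$ and $h=n^{-1/2}$. Let $K_0(t,x)=(0,-\Lambda(h,x))$, that is, freeze $t$ at $h$. This is a $\theta$-chain with $\|K_0(0)\|\le1$, and it is monotone and 2-Lipschitz by Lemma 9. Use Lemma 10 with $k=n$, and take $F=\frac12UK_0U^*$ and $G=0$. Then $C=\mathbb B$.

For small $\theta$, the point $y=(0,h,\dots,h,\,h/2-2n\theta)$ has norm at most 1, and $K_0y=-\frac h2e_n$. After fewer than $n$ queries,
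$$\operatorname{Opt}(\xi)\ge\frac h4\Big(\frac h2-(2n+1)\theta\Big)>\varepsilon$$
for small $\theta$, because $h^2/8\ge5\varepsilon/4$. ∎

## 6. Proof of Theorem 2

### 6.1 Upper bounds

(a) Apply Lemma 7 with $3\sigma=\kappa(\varepsilon/2)^{\rho-1}$. By (4), $\operatorname{dist}(x,C)\le\varepsilon/2$. By (5), $|\operatorname{Opt}(x)|\le\varepsilon$.

(b) Let $x_\sigma$ be the zero of $G+\sigma F+N_X$. Then $\operatorname{res}(x_\sigma)\le2\sigma$, and monotonicity of $G+N_X$ gives $\langle Fx_\sigma,x_\sigma-x^*\rangle\le0$. Hence
$$\mu\|x_\sigma-x^*\|^2\le\langle Fx^*,x^*-x_\sigma\rangle\le\langle Fx^*,P_Cx_\sigma-x_\sigma\rangle\le2(2\sigma/\kappa)^{1/(\rho-1)}.$$
For $\sigma_j=\frac\kappa2(\mu4^{-j}/2)^{\rho-1}$, this gives $\|x_{\sigma_j}-x^*\|\le2^{-j}$.

Starting from $w_0=0$, we construct points $w_j\in X$ with $\|w_j-x_{\sigma_j}\|\le2^{-j}$. Since $\|w_{j-1}-x_{\sigma_j}\|\le5\cdot2^{-j}$, Lemma 6 produces $w_j$ from $w_{j-1}$ with $O(1/(\mu\sigma_j))$ queries. Stop as soon as $2^{1-j}\le\varepsilon$. The costs form a geometric series with sum $O_{\rho,\mu}(\kappa^{-1}\varepsilon^{-2(\rho-1)})$.

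### 6.2 A hard operator with an error bound

Given $0<\tau\le1/2$, put $\alpha^2=24\kappa(2\tau)^{\rho-2}\le1$. Define
$$Q=\{(t,x):t\le\tau,\ x_i\ge-\theta\text{ for all }i\},\qquad Z=Q\cap\operatorname{zer}K,\qquad M=\tfrac13(K+I-P_Q).$$
The map $I-P_Q$ acts coordinatewise, and its $j$-th coordinate vanishes when $|x_j|\le\theta$. So $M$ is a $\theta$-chain. It is firmly nonexpansive, by Lemma 9 and the inequality $\frac12\|a\|^2+\|b\|^2\ge\frac13\|a+b\|^2$.

**Lemma 11.** *Let $U$ be a linear isometry, $G=UMU^*$ and $D(\xi)=\operatorname{dist}(U^*\xi,Z)$. Then $\operatorname{zer}G=\{\xi:U^*\xi\in Z\}$, and*
$$\langle G\xi,\xi-y\rangle\ge\kappa\min\{D(\xi)^2,D(\xi)^\rho\}\qquad(\xi\in\mathcal H,\ y\in\operatorname{zer}G). \tag{11}$$
*For $X=\mathbb B$ we have $C=\mathbb B\cap\operatorname{zer}G$ and $\operatorname{dist}(\cdot,C)=D$ on $\mathbb B$, and (4) holds.*

*Proof.* Clearly $M$ vanishes on $Z$. Let $U^*y\in Z$, and put $z=U^*\xi$, $D=D(\xi)$ and $d_Q=\operatorname{dist}(z,Q)$. Lemma 9 gives
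$$\langle G\xi,\xi-y\rangle\ge\tfrac16m(z)^2+\tfrac13d_Q^2. \tag{12}$$

Let $z'=P_Qz$. Projection onto $Q$ does not increase $t$ and does not decrease any $x_i$. Together with $z'\in Q$, this gives $m(z')\le\min\{m(z),\alpha\tau\}$. Since $z'-(m(z')/\alpha)e_0\in Z$,
$$D\le d_Q+\min\{m(z)/\alpha,\ \tau\}.$$
If $d_Q\ge D/2$, the right side of (12) is at least $D^2/12$. Otherwise $D\le2\tau$ and $m(z)\ge\alpha D/2$, so it is at least $\alpha^2D^2/24\ge\kappa D^\rho$. This identifies $\operatorname{zer}G$ and proves (11).

Note that $0\in\operatorname{zer}G$. If $\xi\in C$, then $\langle G\xi,\xi\rangle\le0$, so $D=0$ by (11). Hence $C=\mathbb B\cap\operatorname{zer}G$. The projection onto $\operatorname{zer}G$ is nonexpansive and fixes $0$, so it maps $\mathbb B$ into $C$. Thus $\operatorname{dist}(\xi,C)=D\le1$ on $\mathbb B$. Finally, for $b\in(G+N_{\mathbb B})\xi$,
$$\|b\|D\ge\langle b,\xi-P_C\xi\rangle\ge\langle G\xi,\xi-P_C\xi\rangle\ge\kappa D^\rho.\qquad\blacksquare$$

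These operators satisfy the condition of [6]. Indeed, let $\varphi_G$ be the Fitzpatrick function of $G$. For every $y\in\operatorname{zer}G$, (11) gives
$$\varphi_G(y,p)-\sup_{y'\in\operatorname{zer}G}\langle y',p\rangle\le\sup_{D\ge0}\big(\|p\|D-\kappa\min\{D^2,D^\rho\}\big).$$
The right side is $O(\|p\|^{\rho/(\rho-1)})$ as $p\to0$. So the summability hypothesis in $(H_{fitz})$ of [6] holds, for example, with step sizes $\lambda_j=1/j$ and penalties $\beta_j=j/2$.

### 6.3 Lower bounds

In both parts we take $n=2k$ and apply Lemma 10 to $M$. After fewer than $k$ queries, $U^*\xi=(t,x)$ satisfies $|x_j|\le\theta$ for all $j\ge k$.

**(a)** Take $F\equiv-v_0$ and
$$\tau=4\varepsilon,\qquad k=\Big\lceil\frac1{8\alpha^2\tau^2}\Big\rceil=\Omega_\rho(\kappa^{-1}\varepsilon^{-\rho}).$$
The point $(\tau,\alpha\tau\mathbf 1)\in Z$ has squared norm at most $3\tau^2+1/4\le1$. Hence $\operatorname{Opt}(\xi)\ge\tau-t$, and $\operatorname{Opt}(\xi)\le\varepsilon$ forces $t\ge3\varepsilon$.

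Let $(t',x')=P_Z(t,x)$ and $D=\operatorname{dist}(\xi,C)$. For $k<j\le2k$,
$$\alpha t'\le x_j'+2n\theta\le(x'_j-x_j)+(2n+1)\theta .$$
Averaging over these $j$ gives $\alpha t'\le D/\sqrt k+(2n+1)\theta$. Since $k\alpha^2\ge1$,
$$t\le t'+D\le2D+(2n+1)\theta/\alpha .$$
For small $\theta$, the conditions $t\ge3\varepsilon$ and $D\le\varepsilon$ are incompatible.

**(b)** Take $F\xi=\xi-v_0$ and
$$\tau=9\varepsilon^2,\qquad k=\Big\lceil\frac1{4\alpha^2\tau}\Big\rceil=\Omega_\rho(\kappa^{-1}\varepsilon^{-2(\rho-1)}).$$
Then $x^*=P_Cv_0=UP_Ze_0$. Among points of $Z$ with a given first coordinate $t'\le\tau$, the closest to $e_0$ has remaining coordinates $(\alpha t'-2i\theta)_+$. Its squared distance to $e_0$ is
$$(1-t')^2+\sum_i(\alpha t'-2i\theta)_+^2 .$$
This is decreasing for $t'\le\tau$, because $\tau(1+n\alpha^2)\le3\tau+1/2<1$. Hence $(U^*x^*)_i=(\alpha\tau-2i\theta)_+$ for $i\ge1$. The last $k$ coordinates give
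$$\|\xi-x^*\|\ge\sqrt k\,\big(\alpha\tau-(2n+1)\theta\big)>\varepsilon$$
for small $\theta$, because $\sqrt k\,\alpha\tau\ge\sqrt\tau/2=3\varepsilon/2$. ∎

## 7. Proof of Theorem 3

The lower bounds follow from (5) and Theorem 1. For $\delta\le\varepsilon$, the upper bound follows from Lemma 7.

Suppose $\varepsilon<\delta$. We duplicate the variable, as in [10], and choose the penalty parameter by a version of Morozov's discrepancy principle. Put
$$r=\delta/40,\qquad \mu=2r^2,\qquad \bar\sigma=2r^2/\varepsilon .$$
For $0\le\sigma\le\bar\sigma$, let $(p_\sigma,q_\sigma)$ solve the variational inequality on $X\times X$ for
$$M_\sigma(p,q)=(\sigma Fp+p-q+\mu p,\ \ Gq+q-p+\mu q).$$
This operator is $\mu$-strongly monotone and $(4+\sigma)$-Lipschitz. Let $h(\sigma)=\|p_\sigma-q_\sigma\|$.

Note that $\langle a,y-a\rangle\le1/4$ for all $a\in\mathcal H$ and $y\in X$. Test the variational inequality with $(y,y)$ for $y\in C$. Since $\langle Gq_\sigma,q_\sigma-y\rangle\ge0$, we obtain
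$$\sigma\operatorname{Opt}^+(p_\sigma)\le r^2-h(\sigma)^2. \tag{13}$$
Testing with $(p_\sigma,y)$ for $y\in X$ gives $\operatorname{Feas}^+(q_\sigma)\le2h(\sigma)+\mu/4$. Hence
$$\operatorname{Feas}^+(p_\sigma)\le6h(\sigma)+r. \tag{14}$$
By strong monotonicity and $\|F\|\le2$ on $X$, the map $\sigma\mapsto(p_\sigma,q_\sigma)$ is $2/\mu$-Lipschitz. So $h$ is $\sqrt2/r^2$-Lipschitz.

For any given $\sigma$, Lemma 6 computes $(\hat p,\hat q)\in X\times X$ within distance $\eta=\varepsilon/80\le r/2$ of $(p_\sigma,q_\sigma)$. This takes
$$O\big((\delta^{-2}+\varepsilon^{-1})\log(1/\varepsilon)\big)$$
queries. The estimate $\hat h(\sigma)=\|\hat p-\hat q\|$ satisfies $|\hat h-h|\le r$. By (13), $h(0)\le r$, so $\hat h(0)\le2r$.

If $\hat h(\bar\sigma)\le5r$, accept $\bar\sigma$. Then $h(\bar\sigma)\le6r$, and (13) gives $\operatorname{Opt}^+(p_{\bar\sigma})\le\varepsilon/2$.

Otherwise bisect $[0,\bar\sigma]$, keeping $\hat h\le2r$ at the left endpoint and $\hat h>5r$ at the right endpoint. Accept the first midpoint with $2r<\hat h\le5r$. The values of $h$ at the two endpoints always differ by more than $r$, so the interval always has length at least $r^3/\sqrt2$. A midpoint is therefore accepted within $O(\log(1/\varepsilon))$ steps. It satisfies $r<h(\sigma)\le6r$, so $\operatorname{Opt}^+(p_\sigma)<0$ by (13).

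In either case, output the corresponding $\hat p$. By (14) and the Lipschitz continuity of the gaps,
$$\operatorname{Opt}^+(\hat p)\le\varepsilon/2+4\eta\le\varepsilon,\qquad \operatorname{Feas}^+(\hat p)\le37r+4\eta\le\delta.\qquad\blacksquare$$

## 8. Proof of Theorem 4

For the upper bound, start at $z_1=0$ and always apply the map that moves the current point farther. For a common fixed point $y\in\mathbb B$,
$$\|z_{k+1}-y\|^2\le\|z_k-y\|^2-\max_i\|z_k-T_iz_k\|^2 .$$
So the best of $z_1,\dots,z_N$ has residual at most $1/\sqrt N$.

For the lower bound, take $\alpha=1$, $n=N+1$ and $\tau=(N+2)^{-1/2}$. Apply Lemma 10 to $K/2$ with $k=n$. Let $T_1=I-\frac12UKU^*$, which is firmly nonexpansive by Lemma 9. Let $T_2$ be the projection onto $\{\xi:\langle\xi,v_0\rangle\ge\tau\}$. The unit vector $U(\tau,\tau\mathbf 1)$ is a common fixed point.

Write $U^*\xi=(t,x)$ for the output, so that $|x_n|\le\theta$. Then
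$$2\|\xi-T_1\xi\|\ge m\ge s_n\ge t-(2n+1)\theta,\qquad \|\xi-T_2\xi\|\ge\tau-t .$$
Adding these gives $3\max_i\|\xi-T_i\xi\|\ge\tau-(2n+1)\theta$, which exceeds $3\tau/4$ for small $\theta$. ∎

## References

1. M. M. Alves, K. Chen, E. H. Fukuda, *An inertial iteratively regularized extragradient method for bilevel variational inequality problems*, arXiv:2507.16640.
2. H. Attouch, M.-O. Czarnecki, J. Peypouquet, *Coupling forward-backward with penalty schemes and parallel splitting for constrained variational inequalities*, SIAM J. Optim. 21 (2011).
3. P. Barros, V. Guigues, R. Behling, L.-R. Santos, *New operator designs for Halpern iterations with explicit rates under Hölder error bounds*, arXiv:2601.14451.
4. R. I. Boţ, E. Chenchene, E. R. Csetnek, D. A. Hulett, *Accelerating diagonal methods for bilevel optimization: unified convergence via continuous-time dynamics*, arXiv:2505.14389.
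5. R. I. Boţ, E. Chenchene, D. A. Hulett, *Fast diagonal methods for convex optimization over monotone inclusions*, arXiv:2612.00366.
6. R. I. Boţ, E. R. Csetnek, *Forward-backward and Tseng's type penalty schemes for monotone inclusion problems*, Set-Valued Var. Anal. 22 (2014); arXiv:1306.0352.
7. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
8. Y. Cai, A. Oikonomou, W. Zheng, *Accelerated algorithms for constrained nonconvex-nonconcave min-max optimization and comonotone inclusion*, ICML 2024.
9. Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford, *Lower bounds for finding stationary points I*, Math. Program. 184 (2020).
10. P. Dvurechensky, M. Marschner, S. Shtern, M. Staudigl, *Extragradient methods with complexity guarantees for hierarchical variational inequalities*, arXiv:2512.20791.
11. L. Lampariello, G. Priori, S. Sagratella, *On the solution of monotone nested variational inequalities*, Math. Methods Oper. Res. 96 (2022).
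12. F. Lieder, *On the convergence rate of the Halpern-iteration*, Optim. Lett. 15 (2021).
13. R. D. C. Monteiro, B. F. Svaiter, *Iteration-complexity of a Newton proximal extragradient method for monotone variational inequalities and inclusion problems*, SIAM J. Optim. 22 (2012).
14. A. Nemirovski, *On parallel complexity of nonsmooth convex optimization*, J. Complexity 10 (1994).
15. Y. Ouyang, Y. Xu, *Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems*, Math. Program. 185 (2021).
16. J. Park, E. K. Ryu, *Exact optimal accelerated complexity for fixed-point iterations*, ICML 2022.
17. B. T. Polyak, *A general method of solving extremum problems*, Soviet Math. Dokl. 8 (1967).
18. S. Samadi, F. Yousefian, *Improved guarantees for optimal Nash equilibrium seeking and bilevel variational inequalities*, SIAM J. Optim. 35 (2025), 369–399.
19. P. Tseng, *A modified forward-backward splitting method for maximal monotone mappings*, SIAM J. Control Optim. 38 (2000).
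20. H. Zhang, L. Chen, J. Xu, J. Zhang, *Functionally constrained algorithm solves convex simple bilevel problems*, NeurIPS 2024; arXiv:2409.06530.
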